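\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{corol}[propo]{Corollary}
\newtheorem{theor}[propo]{Theorem}
\numberwithin{equation}{section}

\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\diag}{\mathop{\rm diag}\nolimits}
\newcommand{\Id}{\mathop{\rm Id}\nolimits}
\newcommand{\Alt}{\mathop{\rm Alt}\nolimits}
\newcommand{\lcm}{\mathop{\rm lcm}\nolimits}
\newcommand{\hA}{\hat A}
\newcommand{\hS}{\hat S}

\begin{document}

\title[Almost cyclic elements and alternating groups]{On almost cyclic elements in the representations of the alternating groups and their covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A matrix is almost cyclic if it is similar to the direct sum of a scalar matrix and a companion matrix. For $n\geq 15$, we classify the elements, of any order, that act by such matrices in an irreducible projective representation of $A_n$ or $S_n$ over an algebraically closed field of any characteristic. Non-scalar examples occur only on the fully deleted permutation module, and we list their cycle types. The bound $15$ is best possible. We also show that, in all the other representations, a non-scalar element requires at least $\sqrt n/24$ companion blocks besides the scalar one.
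\end{abstract}

\maketitle

\section{Introduction}

It is often possible to identify a finite linear group from the Jordan form of one of its elements. The oldest results of this kind concern reflections and transvections. Later ones, such as the theorem of Guralnick, Penttila, Praeger and Saxl (\cite{GPPS}) on primitive prime divisors, underlie recognition algorithms for matrix groups. Elements with distinct eigenvalues play a similar role in the work of Katz and Tiep (\cite{KaT}) on the monodromy of hypergeometric sheaves.

One notion covers all these situations. A square matrix is \emph{cyclic} if it has just one Jordan block for each eigenvalue. It is \emph{almost cyclic} if it is similar to $\diag(\alpha\Id,M_1)$ with $M_1$ cyclic, where either block may be absent. Di Martino and Zalesski set out to find all the irreducible representations of finite quasi-simple groups in which a non-scalar almost cyclic matrix occurs. For elements of prime-power order, the groups of Lie type in cross characteristic are studied in \cite{DZ,DPZ2}, and the sporadic groups in \cite{DPZ1}. Semisimple elements of simple algebraic groups are considered by Testerman and Zalesski (\cite{TeZ}).

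Here we deal with the alternating and symmetric groups and their double covers. The closest earlier results known to us are the following. Katz and Tiep (\cite{KaT}) found the elements with distinct eigenvalues in characteristic zero. Certain elements of large prime order are covered by \cite{GPPS}. Kleshchev and Zalesski (\cite{KZ}) determined the minimum polynomials of the elements of order $\ell$ in characteristic $\ell$. We impose no condition on the characteristic or on the order of the element, and the element need not be semisimple.

\smallskip
Our main result, Theorem \ref{main}, solves the problem for all $n\geq 15$. Up to a sign twist, the only representation that occurs is the natural one, of degree $n-1$ or $n-2$, and the relevant permutations form four explicit families. The statement fails for $n=14$, because of a representation of degree $32$ in characteristic $7$. We do not list the additional examples that arise for $n\leq 14$.

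The same methods measure how far the other representations are from containing an almost cyclic matrix. Let $\delta(M)$ be the least $h$ such that $M$ is similar to $\diag(\alpha\Id,M_1,\ldots,M_h)$ with all the $M_i$ cyclic. For a diagonalizable matrix, this is the second largest multiplicity of an eigenvalue. Theorem \ref{gap} states that $\delta\geq\sqrt n/24$ for every non-scalar element outside the natural representation. The exponent $1/2$ cannot be increased.

\smallskip
The argument can be outlined as follows. If an irreducible group is generated by $t$ almost cyclic matrices of order $o$ modulo scalars, then its degree is at most $t(o-1)$ (\cite[Lemma 2.1]{DPZ1}). For $S_n$ this does not suffice, since the order of a permutation is not bounded by any polynomial in $n$. We therefore first discard cycles of the permutation one at a time, passing at each step to a suitable composition factor. This leaves either a single cycle or a permutation of small degree. At that point the results on generation in Section \ref{secgen} bring the degree of the representation within the range of known classifications. The modules that survive are examined in Sections \ref{linear} and \ref{covers}, and the theorems are stated in Section \ref{results}. We use the published tables of \cite{HM}, but no new machine computation.

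\medskip

{\bf Notation}. The field $F$ is algebraically closed, of characteristic $\ell\geq 0$. If $\ell=0$, the $\ell$-part of every positive integer is $1$. We set $\kappa_n=1$ if $\ell$ divides $n$, and $\kappa_n=0$ otherwise. The codimension of a largest eigenspace of a matrix $M$ is $\nu(M)$.

The two double covers of $S_n$ give the same matrices up to scalars, so we fix one of them:
$$\hS_n=\lan z,t_1,\ldots,t_{n-1}\mid z^2=[z,t_i]=t_i^2=(t_it_{i+1})^3=1,\ (t_it_j)^2=z\ \ (|i-j|>1)\ran .$$
The preimage of $A_n$ is $\hA_n$. Modules for $S_n$ and $A_n$ are viewed as modules for these covers. The image of $g\in\hS_n$ in $S_n$ is always called $\sigma$. Its order is $o$, and its cycles have lengths $a_1,\ldots,a_k$, where fixed points count as cycles.

\section{Basic machinery}\label{mach}

Let $M\in GL(V)$. By the Jordan form, $\delta(M)$ is the minimum over $\alpha\in F$ of the number of generators of the $F[M]$-module $(M-\alpha)V$. The minimum is attained at an eigenvalue $\alpha$, and $M$ is almost cyclic exactly when $\delta(M)\leq 1$.

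\begin{lemma}\label{delta}
Let $M\in GL(V)$, and suppose that $M^o$ is scalar.
\begin{enumerate}
\item If $M'$ is induced by $M$ on a subquotient of $V$, then $\delta(M')\leq\delta(M)$.
\item $\nu(M)\leq \delta(M)(o-1)$.
\item Let $M$ be almost cyclic and let $j$ divide $o$. Then $\nu(M^j)\leq o-j$, and at most one eigenspace of $M^j$ has dimension greater than $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\alpha$ as above and set $W=(M-\alpha)V$. Then $M^o=\alpha^o\Id$. Over a principal ideal domain, a subquotient of a module needs no more generators than the module itself. This gives (1). Part (2) holds because $(x^o-\alpha^o)/(x-\alpha)$ annihilates $W$.

In (3), every submodule of $W$ is cyclic. One such submodule is $(M^j-\alpha^j)V$, which is annihilated by $(x^o-\alpha^o)/(x^j-\alpha^j)$. For $\gamma\neq\alpha^j$, the kernel of $M^j-\gamma$ is another, since $M-\alpha$ is invertible on it. Both assertions follow.
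\end{proof}

Together with Lemma \ref{delta}(2), the next observation gives the bound of \cite[Lemma 2.1]{DPZ1}. We need a version in which the generators may have different orders.

\begin{lemma}\label{dim}
If $M_1,\ldots,M_t$ generate an irreducible subgroup of $GL(V)$ and $\dim V>1$, then $\dim V\leq\sum_i\nu(M_i)$.
\end{lemma}

\begin{proof}
Otherwise the $M_i$ have a common eigenvector.
\end{proof}

From now on $n\geq 13$. Let $P$ be the permutation module of $S_n$ on $n$ points. Its non-trivial composition factor $D$, of dimension $n-1-\kappa_n$, is the \emph{natural module}. Let $X^+$ be the permutation module on unordered pairs, and let $X^-=\Lambda^2P$. Set $Y^+=D^{(n-2,2)}$. Set $Y^-=D^{(n-2,1,1)}$ if $\ell\neq2$, and $Y^-=Y^+$ if $\ell=2$.

We use the following standard facts (see \cite[\S24]{Ja1}, \cite{Ja2} and \cite{Be}). The modules $Y^\pm$ are irreducible on $A_n$ and have dimension at least $(n^2-5n+2)/2$. Moreover,
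\begin{equation}\label{groth}
0\leq [X^\pm]-[Y^\pm]\leq 2[P],
\end{equation}
where the inequalities compare multiplicities of composition factors.

We divide the irreducible $F\hA_n$-modules into three types. A module is \emph{small} if it is trivial or natural. It is a \emph{spin module} if either $\ell\neq2$ and $z$ acts as $-\Id$, or $\ell=2$ and a $3$-cycle fixes no non-zero vector. All the other modules are \emph{large}; they are modules for $A_n$. An irreducible $F\hS_n$-module is assigned the type of its constituents on $\hA_n$. A \emph{basic} module is a composition factor of the reduction modulo $\ell$ of a complex basic spin representation.

The results on degrees that we need are collected here.

\begin{propo}\label{degrees}
Let $U$ be an irreducible $F\hA_n$-module.
\begin{enumerate}
\item {\rm (\cite[Theorem 7]{Ja2})} If $n\geq15$, $z$ acts trivially and $U$ is not small, then $\dim U\geq n(n-5)/4$.
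\item {\rm (\cite{HM})} Let $U$ be large and $13\leq n\leq24$. Suppose that $\dim U\leq138$ if $n=13$, $\dim U\leq166$ if $n=14$, and $\dim U\leq230$ if $n\geq15$. Then $U$ is $Y^+$ or $Y^-$.
\item {\rm (\cite{Wa,Be})} The basic $F\hA_n$-modules are conjugate under $\hS_n$, and have dimension at least $2^{\lfloor(n-2-\kappa_n)/2\rfloor}$. The basic $F\hS_n$-modules have dimension at least $2^{\lfloor(n-1-\kappa_n)/2\rfloor}$.
\item {\rm (\cite[Main Theorem]{KT})} If $\ell\neq2$ and $U$ is a spin module that is not basic, then $\dim U\geq2^{\lfloor(n-4)/2\rfloor}(n-4)$.
\end{enumerate}
\end{propo}

The following fact is well known. We recall the reason.

\begin{lemma}\label{cliff}
If $\ell=2$, every spin module is basic.
\end{lemma}

\begin{proof}
Let $C$ be the quotient of $\mathbb Z\hS_n$ by the relations $z=-1$ and $t_it_{i+1}+t_{i+1}t_i=-1$. This is the Clifford algebra of the root lattice of type $A_{n-1}$. It is free over $\mathbb Z$, and $\mathbb C\otimes C$ is a sum of complex basic spin modules. So the simple $F\otimes C$-modules are basic. If $U$ is a spin module in characteristic $2$, every $3$-cycle $c$ satisfies $1+c+c^{-1}=0$ on the module induced from $U$ to $S_n$. This induced module is therefore an $F\otimes C$-module.
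\end{proof}

Clearly, all the composition factors of the restriction of a spin module to $\hA_{n-1}$ are spin modules. For large modules we have a weaker statement. Restriction to smaller alternating groups is used in a similar way in \cite{KZ}.

\begin{lemma}\label{branch}
If $n\geq14$ and $U$ is a large $FA_n$-module, then $U|_{A_{n-1}}$ has a large composition factor.
\end{lemma}

\begin{proof}
Suppose not. We first show that all the composition factors are small. For this we may assume $\ell=2$.

For disjoint $3$-cycles $c,c'$ put $U(c,c')=(c-1)(c'-1)U$. Let $c''$ be a $3$-cycle disjoint from both. The group $\lan c,c',c''\ran$ is diagonalizable and lies in a conjugate of $A_{n-1}$. Each of its characters on a small factor is non-trivial on at most one of $c,c',c''$. Each of its characters on a spin factor is non-trivial on all three. Hence $U(c,c')=U(c,c'')$.

Given any three $3$-cycles, there is a fourth disjoint from them all. It follows that $U(c,c')$ does not depend on $c'$ and then, by symmetry, that it does not depend on $c$. So it is a submodule of $U$. It is proper because $U$ is not a spin module. Thus it is zero, and there are no spin factors.

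Now $U$ is a quotient of a module induced from a small $FA_{n-1}$-module. So it is a composition factor of the permutation module on ordered pairs, whose class is $[X^+]+[X^-]$. By \eqref{groth}, $U=Y^\pm$. But $X^\pm|_{A_{n-1}}$ contains the module $X^\pm$ of $A_{n-1}$, which has a factor that is not small. By \eqref{groth} again, this factor occurs in $U|_{A_{n-1}}$, a contradiction.
\end{proof}

By a \emph{triple} $(n,g,V)$ we mean a non-central element $g\in\hS_n$ together with an irreducible module $V$ for $\lan\hA_n,g\ran$, of dimension $d>1$. We write $\delta(g)$ and $\nu(g)$ for the invariants of $g$ on $V$.

\begin{lemma}\label{discard}
Let $(n,g,V)$ be a triple with $V$ not small. Let $\Delta$ be a union of cycles of $\sigma$ such that $m=|\Delta|\geq13$ and $\sigma|_\Delta\neq1$. Then there is a triple $(m,g_1,W)$ such that $g_1$ lifts $\sigma|_\Delta$, the module $W$ has the same type as $V$, and $\delta(g_1)\leq\delta(g)$.
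\end{lemma}

\begin{proof}
Let $H\cong\hA_m$ be the preimage of $\Alt(\Delta)$, and let $g_1$ lift $\sigma|_\Delta$. Since $H$ is perfect, $g$ and $g_1$ induce the same automorphism of $H$. By Lemma \ref{branch} and the remark before it, $V|_H$ has a composition factor of the same type as $V$. Let $W$ be a composition factor of $V|_{\lan H,g\ran}$ in which it occurs.

If $g_1\in H$, then $gg_1^{-1}$ is central in $\lan H,g\ran$ and so is scalar on $W$. If $g_1\notin H$, the same is true of $g^2g_1^{-2}$. In that case we extend the action of $H$ to $\lan H,g_1\ran$ by letting $g_1$ act as a suitable scalar multiple of $g$. In both cases $W$ is irreducible for $\lan H,g_1\ran$, and Lemma \ref{delta}(1) applies.
\end{proof}

Let $N\in\{13,15\}$. We call $\sigma\in S_n$ \emph{$N$-reduced} if $n\geq N$ and every cycle of $\sigma$ has length greater than $n-N$. Any $\sigma\neq1$ of degree at least $N$ has a non-trivial $N$-reduced restriction. To obtain one, discard cycles, beginning with the fixed points, for as long as the degree stays at least $N$.

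\section{The alternating groups: generation by conjugates}\label{secgen}

For $1\neq\sigma\in S_n$, let $\alpha(\sigma)$ be the least number of $A_n$-conjugates of $\sigma$ that generate a group containing $A_n$. By Lemmas \ref{delta} and \ref{dim}, every triple satisfies
\begin{equation}\label{basic}
d\leq\alpha(\sigma)\,\delta(g)\,(o-1).
\end{equation}
A transposition has $\alpha(\sigma)=n-1$. Guralnick and Saxl (\cite[Lemma 6.1]{GS}) proved that, for $n\geq7$, all the other elements of prime order satisfy
\begin{equation}\label{gs}
\alpha(\sigma)\leq n/2.
\end{equation}
By passing to a suitable power, we see that \eqref{gs} holds for every $\sigma\neq1$ that is not a transposition.

\begin{lemma}\label{long}
Suppose that $\sigma$ has a cycle of length $a\geq5$, with support $\Delta$. Then $\lan\sigma,\sigma'\ran\geq\Alt(\Delta)$ for some $A_n$-conjugate $\sigma'$ of $\sigma$. Consequently $\alpha(\sigma)\leq2\lceil(n-1)/(a-1)\rceil$.
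\end{lemma}

\begin{proof}
Write the cycle as $(1\,2\,\cdots\,a)$, and put $\sigma'=x\sigma x^{-1}$ with $x=(1\,2\,3)$. Then $\sigma'\sigma^{-1}=(1\,2\,4)$. The conjugates of this $3$-cycle under $\lan\sigma\ran$ generate a group that is transitive on $\Delta$, hence they generate $\Alt(\Delta)$.

For the last claim, cover the $n$ points by a chain of $\lceil(n-1)/(a-1)\rceil$ sets of size $a$, each meeting the next. The alternating groups on these sets generate $A_n$.
\end{proof}

We now turn to $13$-reduced permutations with $k\geq2$ cycles. They have degree at most $24$, and all their cycles have length at most $12$. Three cycle types are best treated separately.

\begin{lemma}\label{three}
A transitive subgroup of $S_n$ containing an element $\sigma$ of type $(7,5,3)$, $(7,5,4)$ or $(12,11)$, where $n=15$, $16$ or $23$ respectively, contains $A_n$.
\end{lemma}

\begin{proof}
Some power of $\sigma$ is a $7$-cycle or an $11$-cycle. By Jordan's theorem it is enough to prove primitivity, which is clear for $n=23$. In the other two cases, suppose there is a non-trivial block system. The support of the $7$-cycle lies in one block, and this block is a union of cycles of $\sigma$. Its size is then $7$, $10$, $11$ or $12$, and none of these divides $n$.
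\end{proof}

\begin{lemma}\label{two}
If $\sigma$ is $13$-reduced, $k\geq2$ and $o>24$, then $\alpha(\sigma)=2$.
\end{lemma}

\begin{proof}
We construct an involution $x$ such that $\lan\sigma,x\ran\geq A_n$ and $x\sigma x$ is $A_n$-conjugate to $\sigma$. This suffices, since $\lan\sigma,x\sigma x\ran$ has index at most $2$ in $\lan\sigma,x\ran$.

Consider the transitive groups of degree $13$ and the $2$-transitive groups of degree $14\leq n\leq24$. Those not containing $A_n$ lie in one of the following groups (see \cite[\S7.7]{DM}): $AGL_1(r)$ with $r$ prime, $AGL_4(2)$, $P\Gamma L_2(q)$ with $q\leq23$, $PSL_3(3)$, $P\Gamma L_3(4)$, $PSL_4(2)$ and $M_{24}$. None of these has an element of order greater than $24$. So we only need $\lan\sigma,x\ran$ to be transitive if $n=13$, and $2$-transitive otherwise.

Let $B_i$ be a non-empty subset of the $i$-th cycle, and assume that $\sum|B_i|\geq2(k-1)$. There is a tree on $\{1,\ldots,k\}$ in which $i$ has valency at most $|B_i|$. We can therefore choose $k-1$ disjoint transpositions of $\bigcup B_i$ that join the cycles along the edges of this tree. Let $y$ be their product.

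Let $n=13$. A permutation with $n-k\leq5$ has order at most $12$, so $k\leq7$. We may take the $B_i$ to be the whole cycles and $x=y$.

Let $n\geq14$. Then $\sigma$ has no fixed points, so $k\leq n/2$. Remove two consecutive points $u,v$ from a cycle of length at least $3$, and form the $B_i$ from the remaining $n-2$ points. Put $x=(u\,v)y$. Multiplying $\sigma$ by $(u\,v)$ splits off a fixed point, and multiplying by $y$ then merges the other $k$ cycles. Thus $\sigma x$ is an $(n-1)$-cycle whose fixed point is moved by $\sigma$. Hence $\lan\sigma,x\ran$ is $2$-transitive.

Finally, $x\sigma x$ is $A_n$-conjugate to $\sigma$ unless $x$ is odd and the $a_i$ are odd and distinct. If the $a_i$ are all odd, then $k\equiv n\pmod2$, so our $x$ is even when $n=13$ or $n$ is even. For odd $n\geq15$, the only $13$-reduced type with $k\geq2$ distinct odd lengths is $(7,5,3)$. There we use $x=y$ and Lemma \ref{three}.
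\end{proof}

\section{Almost cyclic elements in the representations of the alternating and symmetric groups}\label{linear}

We treat in turn the natural module, the modules $Y^\pm$, and the other large modules. Tensoring with the sign character does not affect $\delta$. Write $a_i=q_ib_i$, where $q_i$ is the $\ell$-part of $a_i$. For an $F\lan\sigma\ran$-module $W$, let $W_1$ be its generalized $1$-eigenspace, and let $m_\beta(W)$ be its number of Jordan blocks with eigenvalue $\beta$.

\subsection{The natural module}

\begin{propo}\label{natural}
A permutation $\sigma\neq1$ is almost cyclic on $D$ if and only if its cycle type satisfies one of the rows of the table in Theorem \ref{main}.
\end{propo}

\begin{proof}
For $\beta\neq1$, the blocks with eigenvalue $\beta$ are the same on $D$ and on $P$. There is one, of size $q_i$, for each $i$ with $\beta^{b_i}=1$.

To describe $D_1$, order the cycles so that $q=q_1\leq\cdots\leq q_k$, and put $t=\sigma-1$. Then $P_1$ is a direct sum of cyclic modules $F[t]e_i$ of dimension $q_i$, where $e_i$ has coordinate sum $1$. The vectors of $P_1$ with coordinate sum zero form the module
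$$K=F[t]\,te_1\oplus\bigoplus_{i\geq2}F[t](e_i-e_1),$$
whose blocks have sizes $q-1,q_2,\ldots,q_k$. The all-one vector is
$$u=\sum_i b_it^{q_i-1}e_i=\frac nq\,t^{q-1}e_1+\sum_{i\geq2}b_it^{q_i-1}(e_i-e_1).$$
There are three cases. Blocks of size $0$ are to be omitted.
\begin{enumerate}
\item[(i)] $\kappa_n=0$. Then $q=1$ and $D_1=K$. The block sizes are $q_2,\ldots,q_k$.
\item[(ii)] $\kappa_n=1$ and $\ell\nmid n/q$. Then $u=t^{q-2}v$, where $v$ can replace $te_1$ in the decomposition of $K$. The block sizes of $D_1=K/Fu$ are $q-2,q_2,\ldots,q_k$.
\item[(iii)] $\ell\mid n/q$. Then $q_2=q$ and $u=t^{q-1}v$, where $v$ can replace $e_2-e_1$. The block sizes are $q-1,q-1,q_3,\ldots,q_k$.
\end{enumerate}

The module $(\sigma-1)D$ is cyclic exactly when the $b_i$ are pairwise coprime and $D_1$ has at most one block of size greater than $1$. The latter condition holds if at most one $a_i$ is divisible by $\ell$. This gives the first row of the table. If at least two $a_i$ are divisible by $\ell$, the condition holds precisely in case (ii) with $k=2$ and $q\leq3$, and in case (iii) with $q=2$ and $k\leq3$. These give the third and fourth rows.

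Now suppose that $(\sigma-\alpha)D$ is cyclic but $(\sigma-1)D$ is not. Then $m_\alpha(D)=m_{\alpha^{-1}}(D)\geq2$, so $\alpha=-1$ and $\ell\neq2$. Moreover $\gcd(b_i,b_j)\leq2$ for $i\neq j$, and $D_1$ has at most one block. By (i)--(iii), at most one $a_i$ is divisible by $\ell$, and $2\leq k\leq2+\kappa_n$. This gives the second row. Conversely, under the conditions of that row, the same description shows that $(\sigma+1)D$ is cyclic.
\end{proof}

\subsection{The modules $Y^\pm$}

\begin{lemma}\label{pairs}
For $n\geq13$, no $\sigma\neq1$ is almost cyclic on $Y^\pm$.
\end{lemma}

\begin{proof}
Write $X=X^\pm$ and $Y=Y^\pm$, and suppose that $\sigma$ is almost cyclic on $Y$. By \eqref{basic}, $\sigma$ is not a transposition. So \eqref{gs} gives $o-1\geq(n^2-5n+2)/n>8$, that is, $o\geq10$.

Let $C_a=F[x]/(x^a-1)$. The orbits of $\sigma$ on pairs show that $X$ has the direct summand
\begin{equation}\label{orbits}
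\bigoplus_i C_{a_i}^{\,\lfloor(a_i-1)/2\rfloor}\ \oplus\ \bigoplus_{i<j}C_{\lcm(a_i,a_j)}^{\,\gcd(a_i,a_j)}.
\end{equation}

\emph{Step 1. If $b_1\geq3$, then}
\begin{equation}\label{short}
\lfloor(a_1-1)/2\rfloor+\sum_{j\geq2}\gcd(a_1,a_j)\leq3.
\end{equation}

There are at least two primitive $b_1$-th roots of unity, so one of them, say $\beta$, has $m_\beta(Y)\leq1$. Let $s$ be the number of $a_i$ divisible by $b_1$. The function $m_\beta$ is subadditive on exact sequences, so \eqref{groth} gives $m_\beta(X)\leq2s+1$. On the other hand, by \eqref{orbits},
$$m_\beta(X)\geq\sum_{b_1\mid a_i}\lfloor(a_i-1)/2\rfloor+3\binom s2+s(k-s).$$
For $s\geq3$ this is at least $4s$. For $s=2$ it is at least $7$, where we use $n\geq13$ if $k=2$. Hence $s=1$, and \eqref{orbits} now gives \eqref{short}.

\smallskip
\emph{Step 2. Renumber the cycles so that $a=a_1$ is the greatest length, and put $q=q_1$ and $w=\sum_{j\geq2}q_j$. Then $b_1\leq2$. Moreover, either $a\geq7$, or $a=5$ and $w\geq4$.}

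Suppose first that some $b_i\geq3$, and apply Step 1 to that cycle. As $n\geq13$, there are two possibilities. Either $k=2$, $a_i\leq6$ and $a\geq7$; or $k=3$, $a_i\in\{3,4\}$ and the other two lengths are prime to $a_i$. In the second case $a\geq7$ unless $\sigma$ has type $(5,5,a_i)$. In all these cases the longest cycle violates \eqref{short}, so $b_1\leq2$. For the type $(5,5,a_i)$ this forces $\ell=5$ and $w=6$.

Suppose next that all $b_i\leq2$. Since $o\geq10$, the $\ell$-part of $o$ is at least $5$. So either $a\geq7$, or $a=\ell=5$ and all the lengths lie in $\{1,2,5\}$. In the latter case $w\geq4$, because $n-5\geq8$.

\smallskip
\emph{Step 3.} By Step 2, $q\geq5$ and $q$ is the $\ell$-part of $o$. By \eqref{orbits}, $X_1$ has at least $\lfloor(a-1)/2\rfloor+w$ blocks of size $q$. By \eqref{groth}, $\dim X_1-\dim Y_1\leq2(q+w)$. On passing to a subquotient, the rank of $\sigma-1$ drops by at most the loss in dimension. Since this rank on $Y_1$ is at most $q-1$, we obtain
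$$(q-1)\lfloor(a-1)/2\rfloor+(q-3)w\leq3q-1.$$
If $a\geq9$, the left side is at least $4q-4$. If $a\in\{7,8\}$, then $q=a$ and $w\geq1$, and it is at least $4q-6$. If $a=q=5$, it is at least $16$. Each case is a contradiction.
\end{proof}

\subsection{The other large modules}

\begin{propo}\label{large}
If $(n,g,V)$ is a triple with $n\geq13$ and $V$ large, then $g$ is not almost cyclic.
\end{propo}

\begin{proof}
Suppose that $g$ is almost cyclic. By Lemma \ref{discard} we may assume that $\sigma$ is $13$-reduced. By Lemma \ref{pairs}, it suffices to show that $n$ and $d$ satisfy the bounds of Proposition \ref{degrees}(2).

(i) Let $k=1$. Then $d\leq2(n-1)$ by Lemma \ref{long} and \eqref{basic}. Proposition \ref{degrees}(1) forces $n\leq14$, and the bounds hold.

(ii) Let $k\geq2$ and $o\leq24$. If $\sigma$ is a transposition, then $n=13$ and $d\leq12$. Otherwise $d\leq\lfloor n/2\rfloor(o-1)$ by \eqref{gs}. This is at most $138$ for $n=13$, at most $161$ for $n=14$, and at most $230$ for $n\leq21$. For $n\geq22$ the type is $(11,11)$ or $(12,12)$, and $d\leq132$.

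(iii) Let $k\geq2$ and $o>24$. Then $d\leq2(o-1)$ by Lemma \ref{two}. Leaving aside the types $(7,5,4)$ and $(12,11)$, we have the following bounds:

\begin{center}
\begin{tabular}{c|c|c|c|c|c}
$n$ & $13$ & $14$ & $15$ & $16$ & $17,\ldots,24$\\ \hline\hline
$o\leq$ & $60$ & $84$ & $105$ & $63$ & $110$\\ \hline
$d\leq$ & $118$ & $166$ & $208$ & $124$ & $218$
\end{tabular}
\end{center}

For the two remaining types, $o=140$ and $o=132$, and $\sigma^{o/2}$ is a product of two and of six transpositions respectively. Some conjugate of $\sigma^{o/2}$ generates a transitive group with $\sigma$, and this group is $S_n$ by Lemma \ref{three}. Lemmas \ref{delta}(3) and \ref{dim} then give $d\leq(o-1)+o/2\leq209$.
\end{proof}

\section{Almost cyclic elements in the representations of the covering groups}\label{covers}

This section deals with the spin modules, including those in characteristic $2$.

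\subsection{Eigenvalues on the basic modules}

Let $(n,g,V)$ be a triple with $V$ basic, and let $\varphi$ be its Brauer character (its character if $\ell=0$). Let $\tau$ be a power of $\sigma$ of order prime to $\ell$. Assume that $\tau$ has two cycles of equal length, possibly two fixed points. We use Schur's description of the classes of the covering groups and of the basic spin character (see \cite{HH}).

If $\tau$ has even order, its two lifts are conjugate in $\lan\hA_n,g\ran$, so $\varphi$ vanishes on them. If $\tau$ has odd order, its lift $\hat\tau$ of odd order commutes with an element of $\hS_n\setminus\hA_n$. By Proposition \ref{degrees}(3), all basic $F\hA_n$-modules then have the same character value at $\hat\tau$. So $\varphi(\hat\tau)/d$ is the same as in characteristic zero:
$$\frac{\varphi(\hat\tau)}d=\prod_a(-1)^{(a^2-1)/8}\,2^{-(a-1)/2},$$
where $a$ runs over the lengths of the cycles of $\tau$. The factors for $a=3,5,7$ are $-1/2$, $-1/4$ and $1/8$.

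These formulas also apply to the powers of $\tau$, so they determine the eigenvalue multiplicities of a lift of $\tau$. For $\tau\neq1$, write the second largest multiplicity as $\rho(\tau)d/|\tau|$. If $g$ is almost cyclic, Lemma \ref{delta}(3) with $j=o/|\tau|$ gives
\begin{equation}\label{rho}
o\geq\rho(\tau)\,d.
\end{equation}

For an involution, $\rho=1$. If $\tau$ has odd prime order, each non-trivial eigenvalue of $\hat\tau$ has multiplicity $(d-\varphi(\hat\tau))/|\tau|$, and $\varphi(\hat\tau)\leq d/4$. Hence
\begin{equation}\label{prime}
\rho(\tau)\geq3/4\quad\mbox{whenever $\tau$ has prime order.}
\end{equation}

For a $3$-cycle or a $5$-cycle, $\hat\tau$ has no eigenvalue $1$. For a $7$-cycle, the eigenvalue $1$ has multiplicity $d/4$. The ratio $\varphi/d$ is multiplicative over disjoint cycles, and we obtain the following values. Here fixed points are omitted from the type of $\tau$, and $\iota$ denotes any involution.

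\begin{center}
\begin{tabular}{c|c|c|c|c|c|c|c|c}
$\tau$ & $\iota$ & $(3)$ & $(5)$ & $(3,3,3)$ & $(5,3)$ & $(7,3)$ & $(7,5)$ & $(7,2)$, $(7,2,2)$\\ \hline\hline
$\rho(\tau)$ & $1$ & $3/2$ & $5/4$ & $9/8$ & $15/8$ & $21/8$ & $35/16$ & $7/4$
\end{tabular}
\end{center}

\subsection{The spin modules}

\begin{propo}\label{spin}
If $(n,g,V)$ is a triple with $n\geq15$ and $V$ a spin module, then $g$ is not almost cyclic.
\end{propo}

\begin{proof}
Suppose that $g$ is almost cyclic. By Lemma \ref{discard} we may assume that $\sigma$ is $15$-reduced. By Proposition \ref{degrees}(3),(4) and Lemma \ref{cliff},
$$d\geq2^{\lfloor(n-3)/2\rfloor}\geq64.$$

Assume that $\sigma$ has a cycle of length at least $5$, with support $\Delta$. The preimage of $\Alt(\Delta)$ is perfect and fixes no non-zero vector of $V$, so it stabilizes no line. By Lemma \ref{long}, $g$ and one of its conjugates have no common eigenvector. Hence $d\leq2\nu(g)\leq2(o-1)$.

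If there is no such cycle, then $n\leq18$ and $o\leq12$. In that case \eqref{basic} gives $d\leq17(o-1)\leq187$.

The first of these bounds excludes $k=1$. So all the cycles have length at most $14$, and $n\leq28$. The two bounds also show that $o$ is not a prime power, since otherwise $d\leq51$.

The $15$-reduced types with $k\geq2$ have $o\leq105$ for $n=15$, and $o\leq210$ in general. Thus $d\leq208$ for $n=15$, and $d\leq418$ for $n\geq16$. The lower bound in Proposition \ref{degrees}(4) is $352$ for $n=15$, and at least $768$ for $n\geq16$. Together with Lemma \ref{cliff}, this shows that $V$ is basic.

As $o$ is not a prime power, $\sigma$ has a power of prime order $r\neq\ell$. This power has two cycles of equal length, because $r\leq13\leq n-2$. By \eqref{rho} and \eqref{prime}, $o\geq3d/4$. We combine this with Proposition \ref{degrees}(3).
\begin{itemize}
\item $n=15$. Then $o\geq48$, so $o\in\{56,60,70,84,105\}$. If $o=56$, then $\sigma$ is odd, of type $(8,7)$. Here $\ell\neq2$, since otherwise $d\geq128$.
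\item $n=16$. There are no fixed points. Either $d\geq128$ and $o\geq96$; or $\ell=2$, $\sigma$ is even and $o\geq48$.
\item $n=17$. All lengths are at least $3$, so $o\leq84$. This is impossible, as $d\geq128$.
\item $n=18$. All lengths are at least $4$. If $\sigma$ is even, then $o\leq77$, which is impossible. If $\sigma$ is odd, then $d\geq256$ and $o\geq192$.
\item $n\geq19$. Then $o\leq14\cdot13=182$. This is impossible, as $d\geq256$.
\end{itemize}
The types that remain are listed below, each with some of its powers $\tau$. In the second row, $\sigma$ has exactly one cycle of length divisible by $5$, and it is a $5$-cycle.

\begin{center}
\begin{tabular}{c|c|c|c|c|c}
$n$ & $\ell$ & $\sigma$ & $o$ & $d\geq$ & $\tau$\\ \hline\hline
$15$ & $\neq2$ & $(8,7)$ & $56$ & $64$ & $\iota$\\
 & any & any type of order $60$ & $60$ & $64$ & $\iota$; $(5)$\\
 & any & $(7,5,2,1)$ & $70$ & $64$ & $(5)$; $(7,2)$\\
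 & any & $(7,4,3,1)$ & $84$ & $64$ & $(3)$; $(7,2,2)$\\
 & any & $(7,5,3)$ & $105$ & $64$ & $(5,3)$; $(7,3)$; $(7,5)$\\ \hline
$16$ & any & $(8,5,3)$ & $120$ & $128$ & $\iota$; $(5)$\\
 & any & $(7,5,4)$ & $140$ & $128$ & $(5)$; $(7,2,2)$\\
 & $2$ & $(11,5)$ & $55$ & $64$ & $(5)$\\
 & $2$ & $(5,4,4,3)$ & $60$ & $64$ & $(5)$\\
 & $2$ & $(9,7)$ & $63$ & $64$ & $(3,3,3)$\\
 & $2$ & $(7,5,2,2)$ & $70$ & $64$ & $(5)$\\
 & $2$ & $(7,4,3,2)$ & $84$ & $64$ & $(3)$\\ \hline
$18$ & any & $(7,6,5)$ & $210$ & $256$ & $\iota$; $(5)$
\end{tabular}
\end{center}

In each row, at least one of the listed $\tau$ has order prime to $\ell$, and every listed $\tau$ satisfies $\rho(\tau)d>o$. This contradicts \eqref{rho}.
\end{proof}

\subsection{An example for $n=14$}\label{example}

Let $n=14$ and $\ell=7$. The module $D$ is a non-degenerate orthogonal space of dimension $12$, and $\hA_{14}$ acts irreducibly on each of its half-spin modules, of dimension $32$ (\cite{Wa}).

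Let $\sigma$ have type $(5,4,3,2)$. Choose roots of unity $\zeta,\omega,\eta\in F$ of orders $5,3,8$. The eigenvalues of $\sigma$ on $D$ are the $s_i^{\pm2}$, where
$$(s_1,\ldots,s_6)=(\zeta,\zeta^2,\omega,\eta,\eta^2,1).$$
Up to a common sign, the eigenvalues of $g$ on a half-spin module are the products $s_1^{\pm1}\cdots s_6^{\pm1}$ in which the number of negative exponents has a prescribed parity. Since $s_6=1$, these are the products $\zeta^{\pm1\pm2}\omega^{\pm1}\eta^{\pm1\pm2}$. They are the $32$ primitive $120$-th roots of unity. So $g$ is cyclic.

\section{Almost cyclic elements in the representations of the alternating groups and their covers: the results}\label{results}

Throughout this section, $n\geq15$ and $G$ is $A_n$, $S_n$, or a double cover of one of them. We let $\Phi$ be an irreducible representation of $G$ over $F$ of degree greater than $1$, and $g$ a non-central element of $G$. We call $\Phi$ \emph{natural} if it is afforded by $D$, or by the tensor product of $D$ with the sign module.

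If $\Phi$ is not natural, then no constituent of its restriction to $\lan\hA_n,g\ran$ is small. Lemma \ref{delta}(1) and Propositions \ref{natural}, \ref{large} and \ref{spin} therefore prove the following.

\begin{theor}\label{main}
The matrix $\Phi(g)$ is almost cyclic if and only if $\Phi$ is natural and the cycle lengths $a_1,\ldots,a_k$ of $\sigma$, fixed points included, satisfy one of the rows of the following table:

\begin{center}
\begin{tabular}{c|c|c}
$\ell$ & $\gcd(a_i,a_j)$ for all $i\neq j$ & $k$\\ \hline\hline
any & $1$ & any\\ \hline
$\neq2$ & $1$ or $2$ & $k=2$; or $k=3$ and $\ell\mid n$\\ \hline
$2$ & $2$ & $k=2$; or $k=3$ and $4\mid n$\\ \hline
$3$ & $3$ & $k=2$ and $9\nmid n$
\end{tabular}
\end{center}
\end{theor}

By \S\ref{example}, the hypothesis $n\geq15$ cannot be weakened to $n\geq14$. For $\ell=0$, the next statement is contained in \cite{KaT}.

\begin{corol}
The eigenvalues of $\Phi(g)$ are all distinct if and only if $\Phi$ is natural, the $a_i$ are pairwise coprime and not divisible by $\ell$, and $k\leq2+\kappa_n$.
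\end{corol}

\begin{proof}
A matrix with distinct eigenvalues is cyclic and semisimple. So $\Phi$ must be natural and $\ell\nmid o$. Under these conditions, the eigenvalue $1$ of $\sigma$ on $D$ has multiplicity $k-1-\kappa_n$, and an eigenvalue $\beta\neq1$ has multiplicity $|\{i:\beta^{a_i}=1\}|$.
\end{proof}

\begin{theor}\label{gap}
If $\Phi$ is not natural, then $\delta(\Phi(g))\geq\sqrt n/24$. In particular, if $\Phi(g)$ is also diagonalizable, then it has two distinct eigenvalues of multiplicity at least $\sqrt n/24$.
\end{theor}

\begin{proof}
As $\Phi(g)$ is not scalar, $\delta(\Phi(g))\geq1$. So we may assume $\sqrt n>24$.

For each $a$, consider the number of points lying in cycles of $\sigma$ of length $a$, and let $R$ be the largest of these numbers. Every length that occurs is at most $R$, so $n\leq R^2$. Let $\Delta$ be the union of the cycles of some length for which $R$ is attained. If this length is $1$, add one non-trivial cycle to $\Delta$. Then $m=|\Delta|\geq\sqrt n$. Moreover, $\sigma|_\Delta$ has order $a\geq2$, and each of its cycles has length $a$ or $1$.

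Apply Lemma \ref{discard} to a constituent of $\Phi$ on $\lan\hA_n,g\ran$. We obtain a triple $(m,g_1,W)$ with $W$ not small and $\delta(g_1)\leq\delta(\Phi(g))$. By Proposition \ref{degrees}(1),(3),(4), $\dim W\geq m^2/6$.

We also have $\alpha(\sigma|_\Delta)\leq4m/(a-1)$. This follows from Lemma \ref{long} if $a\geq5$, and from $\alpha(\sigma|_\Delta)\leq m-1$ if $a\leq4$. Now \eqref{basic} gives $m^2/6\leq4m\,\delta(g_1)$, that is, $\delta(g_1)\geq m/24$.
\end{proof}

To see that the exponent $1/2$ is optimal, take $\ell=0$, and let $\sigma$ have one cycle of length $r$ for each odd prime $r\leq x$. Then $n\sim x^2/(2\log x)$. In this case \eqref{orbits} is the whole of $X^+$, so each eigenvalue other than $1$ has multiplicity at most $x/2+k\leq x$. Hence $\delta(\sigma)=O(\sqrt{n\log n})$ on $Y^+$.

\end{document}
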